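\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[numbers]{natbib}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\rt}{\varnothing}

\title{A Short Proof of the Bounds for Imperfect-Recall Abstractions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kroer and Sandholm bounded what a player can gain by deviating, in a perfect-recall game, from a strategy profile with low regret in a chance-relaxed skew well-formed abstraction. We give a self-contained proof that consists of two identities. The first expands a product of three factors, and produces the three error terms together with their constants. The second is a telescoping sum along one play. There is no induction over the levels of the game.

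The theorem as printed is false, as we show with a small example. Its distribution error ignores the opponents' strategies, and its bound for the root is also asserted at every information set. We prove the bound at each information set, with the original constants, in two corrected forms. One keeps the printed weights and measures distribution error by the player's beliefs. The other keeps all the printed error terms and changes only the weights. The printed root bound follows whenever the faulty step of the original proof is valid.
\end{abstract}

\section{Introduction}

A large extensive-form game is usually solved by merging information sets, solving the smaller game, and playing the result in the original. The merged game often has imperfect recall. One then wants a guarantee on the quality of the strategies obtained.

\citet{GS07} gave conditions under which merging loses nothing. \citet{W09} showed that, without such conditions, a finer abstraction can give worse play. Bounds for lossy abstraction were obtained by \citet{SS12} for stochastic games and by \citet{KS14} for perfect-recall abstractions. For imperfect recall, \citet{L12} analyzed counterfactual regret minimization in skew well-formed games, where merged information sets have proportional chance probabilities. \citet{KS16} dropped proportionality by introducing \emph{chance-relaxed skew well-formed} (CRSWF) games. Their Theorem~1, which is our subject, applies to any profile with bounded immediate regrets. Later, \citet{KS18} derived generalizations of the earlier bounds from an exact, strategy-dependent decomposition of abstraction error for a broader class of games. That paper also examines the conditions on reach probabilities that the earlier bounds need.

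The proof in \cite{KS16} first carries a difference of two nested sums through a long chain of estimates, introducing one kind of error at a time. It then runs an induction over the heights of a layered tree, using a recursion for information-set values from \cite{KS14}. We compare \emph{values at a single pair of nodes} instead. Their weighted difference stays in a fixed interval however play continues, so the weighted difference of the two regrets is at most the length of that interval. A telescoping sum then adds up the regrets. We need no layering, no value recursion, and no result from another paper.

The telescoping sum is the performance difference lemma of \citet{KL02}. In games it is the exact form of the regret decomposition of \citet{Z07}; see \citet[Lemma~1]{G13} and \citet[Lemma~E.1]{B22}. Changing one factor of an expectation at a time is familiar from the simulation lemma of \citet{KeS02}. From \cite{KS16} we keep the idea of comparing an information set with a merged one whose regret is at most the average. Our contribution is the interval argument with free weights, and the short derivation that it allows.

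The statement in \cite{KS16} cannot be proved verbatim, because it fails in two ways (Section~\ref{sec:false}). We prove the inequality that the induction in \cite{KS16} sets out to establish, for all CRSWF games, all profiles and all information sets, with the distribution term corrected. The same proof gives a version in which that term is left as printed. Our references to the statement are to the arXiv version of \cite{KS16}.

\section{Games, abstractions, and error terms}

Let $\Gamma$ be a finite extensive-form game with perfect recall and non-negative utilities. Its root is $\rt$, the child of node $s$ under action $a$ is $sa$, and the set of leaves below $s$ is $Z_s$. An \emph{abstraction} $\Gamma'$ has the same tree, but merges some information sets that belong to the same player and have the same actions. We write $f_I$ for the abstract information set containing $I$. Every strategy of $\Gamma'$ is also a strategy of $\Gamma$.

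Fix a behavioral profile $\sigma$ of $\Gamma'$ and a Player $i$ with utility $u$. Along the path to $s$, let $\pi^\sigma(s)$ be the product of all probabilities, $\pi_0(s)$ the product of nature's, and $w(s)$ the product of the opponents'. Put $\pi_{-i}(s)=\pi_0(s)w(s)$. With two arguments, as in $\pi_0(s,z)$, the product runs from $s$ to $z$. With an information set as argument, $\pi^\sigma$, $\pi_0$ and $\pi_{-i}$ are summed over its nodes.

An information set $I$ of Player $i$ in $\Gamma$ is \emph{live} if $\pi_{-i}(I)>0$. Her \emph{belief} at a live $I$ is
\[
\beta(s)=\pi_{-i}(s)/\pi_{-i}(I),\qquad s\in I .
\]
By perfect recall, this equals $\pi^\sigma(s)/\pi^\sigma(I)$ whenever $\pi^\sigma(I)>0$. We write $J\sim I$ if $J$ is live and $f_J=f_I$; this includes $J=I$.

\subsection{Values and regrets}

Let $V^\rho(s)$ be Player $i$'s expected utility when profile $\rho$ is played from $s$. For a strategy $\tau$ of hers in $\Gamma$, we abbreviate $V^{(\tau,\sigma_{-i})}$ to $V^\tau$, and put $V^\tau(I)=\sum_{s\in I}\beta(s)V^\tau(s)$. The regrets for action $a$ at a node, at a live information set, and at an abstract information set are
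\[
g(s,a)=V^\sigma(sa)-V^\sigma(s),\qquad
r(I,a)=\sum_{s\in I}\beta(s)g(s,a),\qquad
r(f_I,a)=\sum_{J\sim I}\lambda(J)\,r(J,a).
\]
Here $\lambda(J)=\pi^\sigma(J)/\pi^\sigma(f_I)$ if $\pi^\sigma(f_I)>0$. Otherwise, as in \cite{KS16}, $\lambda$ is an arbitrary distribution on the live members of $f_I$. The \emph{immediate regret} is $r(f_I)=\max_a r(f_I,a)$. It is non-negative, since the $\sigma$-average of $r(f_I,a)$ over $a$ is zero.

\subsection{Equilibrium notions}

An \emph{origin} $O$ for Player $i$ is either the root, with $\pi_{-i}(\rt)=1$, or one of her live information sets.

\begin{definition}[\cite{KS14,KS16}]
The profile $\sigma$ is an \emph{$\epsilon$-Nash equilibrium} of $\Gamma$ if $V^\tau(O)-V^\sigma(O)\le\epsilon$ for $O=\rt$, every player, and every strategy $\tau$ of that player. It is an \emph{$\epsilon$-self-trembling equilibrium} if the inequality holds at every origin $O$.
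\end{definition}

For a pure strategy $\tau$, let $\mathcal D_O^\tau$ consist of the live information sets $I$ of Player $i$, at or below $O$, such that all her actions on the way from $O$ to $I$ agree with $\tau$. By perfect recall, this condition holds for all nodes of $I$ or for none.

\subsection{CRSWF abstractions}\label{sec:crswf}

\begin{definition}[\cite{KS16}]\label{def:crswf}
$\Gamma'$ is \emph{CRSWF with respect to $\Gamma$} if, for every player and any two of her information sets $I,J$ with $f_I=f_J$, there are a bijection $s\mapsto\hat s$ from $I$ to $J$ and bijections $z\mapsto\hat z$ from $Z_s$ to $Z_{\hat s}$ with these properties.
\begin{enumerate}
\item Her opponents take the same actions, at the same abstract information sets, on the paths from the root to $s$ and to $\hat s$.
\item Every player takes the same actions, at the same abstract information sets, on the paths from $s$ to $z$ and from $\hat s$ to $\hat z$.\footnote{Definition~3 of \cite{KS16} displays only the leaf bijection. The node bijection is described in the paragraph before it, and is needed to define the distribution error. Likewise, we spell out below that an action vector chooses one action per information set, as the proofs there require.}
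\end{enumerate}
\end{definition}

Let $\ell(I)$ be the largest number of moves that the owner of $I$ makes on a path from $I$ to a leaf. By Condition~2, $\ell$ is the same on merged sets. By perfect recall, it strictly decreases from each of her moves to her next. So \emph{no play meets an abstract information set twice}.

Fix a live $I$, a set $J\sim I$, and a scale $\delta_{I,J}\ge0$. For $J=I$ one may take the identity maps and scale $1$. For $s\in I$ and $z\in Z_s$, write
\[
p(z)=\pi_0(s,z),\qquad \hat p(z)=\pi_0(\hat s,\hat z),\qquad \hat u(z)=\delta_{I,J}\,u(\hat z).
\]
The error terms of \cite{KS16} are as follows.
\begin{itemize}
\item The \emph{reward error} at a leaf is any number $\epsilon^R(z)\ge|u(z)-\hat u(z)|$. It is extended up the tree to $\epsilon^R(s)$ by taking the expectation over children at nature's nodes and the maximum at players' nodes. Put $\overline u(s)=\max_{z\in Z_s}(u(z)+\epsilon^R(z))$, so that $0\le\hat u(z)\le\overline u(s)$. (In \cite{KS16} this is also maximized over players, which only enlarges the bounds.)
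\item The \emph{transition error} is $\epsilon^0(s)=\overline u(s)\max_{\vec a}\sum_{z\in Z_s^{\vec a}}|p(z)-\hat p(z)|$. Here $\vec a$ chooses an action at each abstract information set, and $Z_s^{\vec a}$ is the set of leaves whose path from $s$ agrees with $\vec a$.
\item The \emph{distribution error} is
$\displaystyle \epsilon^D_{I,J}=\sum_{s\in I}\Bigl|\frac{\pi_0(s)}{\pi_0(I)}-\frac{\pi_0(\hat s)}{\pi_0(J)}\Bigr|\,\overline u(s)$.
\end{itemize}
We abbreviate the average of the first two errors by $E_{I,J}$, and also define the \emph{belief error} $\epsilon^B_{I,J}$:
\[
E_{I,J}=\sum_{s\in I}\beta(s)\bigl(\epsilon^R(s)+\epsilon^0(s)\bigr),\qquad
\epsilon^B_{I,J}=\sum_{s\in I}|\beta(s)-\beta(\hat s)|\,\overline u(s).
\]
In this notation, Theorem~1 of \cite{KS16} asserts that $\sigma$ is a $(\max_i\epsilon_i)$-self-trembling equilibrium, where
\begin{equation}\label{eq:printed}
\epsilon_i=\max_{\tau\text{ pure}}\sum_{I\in\mathcal D_\rt^\tau}\pi_{-i}(I)\max_{J\sim I}\Bigl(\delta_{I,J}\,r(f_I)+2E_{I,J}+\epsilon^D_{I,J}\Bigr).
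\end{equation}

The following game $\Gamma_k$ shows how $\epsilon^D$ and $\epsilon^B$ differ. Nature draws a uniform type $\theta\in\{1,\dots,k\}$ and an independent uniform bit $h$. It then draws a bit $x$ that equals $h$ with probability $3/4$ if $\theta=1$, and with probability $1/2$ otherwise. Player~2 sees only $\theta$. She either stops, which pays each player $1/2$, or continues. If she continues, Player~1 sees only $x$ and guesses $h$. A correct guess pays $(1,0)$ and a wrong one pays $(0,1)$.

Merge Player~1's two information sets $I_0,I_1$, and match nodes and leaves by flipping $x$. This abstraction is CRSWF. With scale $1$ it has $\epsilon^R=\epsilon^0=0$ and $\overline u=1$. Let Player~2 continue exactly when $\theta=1$. Then $\pi_0(I_x)=1/2$ and $\pi_{-1}(I_x)=1/(2k)$. Flipping $x$ changes probabilities only at the two nodes of $I_x$ with $\theta=1$. There it swaps the ratios $\pi_0(s)/\pi_0(I_x)$, which are $3/(4k)$ and $1/(4k)$, and it swaps the beliefs, which are $3/4$ and $1/4$. Hence
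\begin{equation}\label{eq:example}
\epsilon^D_{I_0,I_1}=\epsilon^D_{I_1,I_0}=1/k,\qquad \epsilon^B_{I_0,I_1}=\epsilon^B_{I_1,I_0}=1 .
\end{equation}

\section{Low regret in the abstraction gives low regret in the game}

Throughout this section, $\Gamma'$ is CRSWF with respect to $\Gamma$. We begin by comparing the regrets at two matched nodes.

\begin{proposition}\label{pro:node}
For $I$ live, $J\sim I$, $s\in I$, any action $a$ at $I$, and any weights $b,\hat b\ge0$,
\[
b\,g(s,a)-\hat b\,\delta_{I,J}\,g(\hat s,a)\le 2b\bigl(\epsilon^R(s)+\epsilon^0(s)\bigr)+|b-\hat b|\,\overline u(s).
\]
\end{proposition}

\begin{proof}
For a profile $\rho$ of $\Gamma'$, let $F(\rho)=b\,V^\rho(s)-\hat b\,\delta_{I,J}V^\rho(\hat s)$. Let $y(z)$ be the product of the players' probabilities under $\rho$ from $s$ to $z$. By Condition~2 it is also their product from $\hat s$ to $\hat z$. So, summing over $z\in Z_s$,
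\begin{equation}\label{eq:product}
F(\rho)=\sum y\,(b\,p\,u-\hat b\,\hat p\,\hat u)
=b\sum y\,p\,(u-\hat u)+b\sum y\,(p-\hat p)\,\hat u+(b-\hat b)\sum y\,\hat p\,\hat u .
\end{equation}
The first sum on the right lies in $[-\epsilon^R(s),\epsilon^R(s)]$, because $yp$ is the distribution of the leaf reached from $s$, and an average over a player's actions is at most their maximum. The second lies in $[-\epsilon^0(s),\epsilon^0(s)]$, because $y(z)$ is the probability that $z\in Z_s^{\vec a}$ when the entries of $\vec a$ are drawn independently from $\rho$. The third lies in $[0,\overline u(s)]$, because $y\hat p$ is a probability distribution.

Thus all values of $F$ lie in one interval, whose length is the right-hand side of the claim. The left-hand side is $F(\rho)-F(\sigma)$, where $\rho$ is $\sigma$ changed to play $a$ at $f_I$.
\end{proof}

This explains the constants in \eqref{eq:printed}. The reward and transition errors are two-sided and count twice. The distribution error multiplies a non-negative value and counts once.

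For the main result, let $\overline\pi(I)=\pi_0(I)\max_{s\in I}w(s)$, and let $c(I)$ be the smaller of
\begin{align*}
c^B(I)&=\pi_{-i}(I)\max_{J\sim I}\Bigl(\delta_{I,J}\,r(f_I)+2E_{I,J}+\epsilon^B_{I,J}\Bigr),\\
c^D(I)&=\overline\pi(I)\max_{J\sim I}\Bigl(\delta_{I,J}\,r(f_I)+2E_{I,J}+\epsilon^D_{I,J}\Bigr).
\end{align*}
Each differs from the summand of \eqref{eq:printed} in one symbol. Define
\[
C_i(O)=\max_{\tau\text{ pure}}\sum_{I\in\mathcal D_O^\tau}c(I).
\]

\begin{theorem}\label{thm:main}
For every profile $\sigma$ of $\Gamma'$, every Player $i$, every origin $O$, and every strategy $\tau$ of Player $i$ in $\Gamma$,
\[
V^\tau(O)-V^\sigma(O)\le C_i(O)/\pi_{-i}(O).
\]
In particular, in $\Gamma$ the profile $\sigma$ is an $\epsilon$-Nash equilibrium for $\epsilon=\max_iC_i(\rt)$, and an $\epsilon$-self-trembling equilibrium for $\epsilon=\max_{i,O}C_i(O)/\pi_{-i}(O)$.
\end{theorem}

\begin{proof}
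We first show that $\pi_{-i}(I)\,r(I,a)\le c(I)$ for every live $I$ and action $a$. Since $r(f_I,a)$ is an average, some $J\sim I$ has $r(J,a)\le r(f_I)$. For $m\ge0$, sum Proposition~\ref{pro:node} over $s\in I$ with $b=\pi_{-i}(s)$ and $\hat b=m\beta(\hat s)$:
\[
\pi_{-i}(I)\,r(I,a)\le m\,\delta_{I,J}\,r(f_I)+2\pi_{-i}(I)E_{I,J}+\sum_{s\in I}\bigl|\pi_{-i}(s)-m\beta(\hat s)\bigr|\,\overline u(s).
\]
Taking $m=\pi_{-i}(I)$ gives the bound $c^B(I)$. Taking $m=\pi_0(I)\pi_{-i}(J)/\pi_0(J)$ gives $m\beta(\hat s)=\pi_0(I)\,w(s)\,\pi_0(\hat s)/\pi_0(J)$, by Condition~1. The last sum is then at most $\overline\pi(I)\epsilon^D_{I,J}$, and both $m$ and $\pi_{-i}(I)$ are at most $\overline\pi(I)$. This gives the bound $c^D(I)$.

Every strategy is a mixture of pure ones, so we may take $\tau$ pure. Start at a node $s_0\in O$ drawn from $\beta$, or at the root if $O=\rt$, and play $(\tau,\sigma_{-i})$ to a leaf $z$. The increments of $V^\sigma$ along this play add up to $u(z)-V^\sigma(s_0)$, whose mean is $V^\tau(O)-V^\sigma(O)$. A move of nature or of an opponent follows $\sigma$, so its increment has mean zero. At a node $s\in I$ of Player $i$ the increment is $g(s,\tau(I))$. That node is visited with probability $\pi_{-i}(s)/\pi_{-i}(O)$ if $I\in\mathcal D_O^\tau$, and with probability zero otherwise. Therefore
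\begin{equation}\label{eq:telescope}
\pi_{-i}(O)\bigl(V^\tau(O)-V^\sigma(O)\bigr)=\sum_{I\in\mathcal D_O^\tau}\pi_{-i}(I)\,r(I,\tau(I))\le C_i(O).\qedhere
\end{equation}
\end{proof}

With $c^B$ in place of $c$, the theorem is the inductive claim (1) of \cite{KS16}, with $\epsilon^B$ for $\epsilon^D$. That paper's proof of its Proposition~1 bounds $|\beta(s)-\beta(\hat s)|$ by $|\pi_0(s)/\pi_0(I)-\pi_0(\hat s)/\pi_0(J)|$. Whenever this step is valid we have $\epsilon^B\le\epsilon^D$, and so $C_i(\rt)$ is at most the printed bound \eqref{eq:printed}. The step is valid, for example, if $w$ is constant on $I$, or if nature's probabilities on $I$ and $J$ are proportional.

We also have $C_i(O)\le C_i(\rt)$, because $c\ge0$ and any $\tau$ can be changed above $O$ so that it leads to $O$. Hence the root bound does control the gain at every information set, once that gain is weighted by $\pi_{-i}(O)$.

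The second bound of \cite{KS16}, for exact equilibria of the abstraction, follows with the same correction and by the argument used there.

\begin{theorem}\label{thm:nash}
A Nash equilibrium $\sigma$ of $\Gamma'$ is an $\epsilon$-Nash equilibrium of $\Gamma$, where $\epsilon$ is $\max_iC_i(\rt)$ computed with every $r(f_I)$ replaced by zero.
\end{theorem}

\begin{proof}
Fix $i$. Go through her abstract information sets that have a live member but are not reached under $\sigma$, in increasing order of $\ell$. At each, fix $\lambda$ and switch to an action of largest regret. The values of the actions at a set depend on her play only at sets with smaller $\ell$, so all these sets end with immediate regret zero.

No reach probability has changed. Her new strategy therefore earns the same payoff and is still a best response in $\Gamma'$. At a reached set $f_I$, switching to $a$ would add $\pi^\sigma(f_I)\,r(f_I,a)$ to her payoff, so $r(f_I)=0$ there too. Apply Theorem~\ref{thm:main} to the new profile. The remaining terms of $c$ do not depend on her strategy.
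\end{proof}

\section{Both corrections are needed}\label{sec:false}

\begin{proposition}\label{pro:false}
For each $k\ge1$, the abstraction of $\Gamma_k$ in Section~\ref{sec:crswf} has a Nash equilibrium $\sigma$ with all immediate regrets zero such that:
\begin{enumerate}
\item the printed bound \eqref{eq:printed} has $\max_i\epsilon_i=1/k^2$, while Player~1 can gain $1/(4k)$ at the root of $\Gamma_k$;
\item the corrected root bound is $\max_iC_i(\rt)=1/k$, while Player~1 can gain $1/4$ at each of her information sets.
\end{enumerate}
\end{proposition}

\begin{proof}
Let Player~2 continue exactly when $\theta=1$, and let Player~1 guess uniformly. Every action of Player~2 earns $1/2$. In the abstraction Player~1 does not see $x$, so each of her guesses earns $1/2$. Thus $\sigma$ is a Nash equilibrium with zero regrets. Player~2 has no merged sets, so her bounds vanish.

By \eqref{eq:example}, each of $I_0,I_1$ contributes $\frac1{2k}\cdot\frac1k$ to \eqref{eq:printed}. Each also has $c^B=\frac1{2k}\cdot1$ and $c^D=\frac12\cdot\frac1k$. In $\Gamma_k$, guessing $x$ earns $3/4$ instead of $1/2$ at both sets, and play reaches one of them with probability $1/k$.
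\end{proof}

For $k\ge5$, the first item contradicts Theorems~1 and~2 of \cite{KS16} as printed. The ratio $k/4$ is unbounded, so no constant factor repairs them. The second item shows that, even with the distribution term corrected, the root bound cannot serve as the self-trembling parameter. The conventions of \cite{KS16} that nature does not move first and that all leaves have equal depth can be met by inserting forced moves at unmerged information sets. This changes none of the numbers.

\section{Discussion}

All the structure of the abstraction enters through the expansion \eqref{eq:product} and the choice of $m$. Identity \eqref{eq:telescope} uses only perfect recall in $\Gamma$. Condition~1 is used only for $c^D$, so the bound with $c^B$ holds even when the opponents' earlier play differs between merged sets.

The two forms serve different purposes. The form $c^B$ keeps the printed weights and suits a profile that has already been computed. The form $c^D$ uses the distribution error of nature alone. Bounding $w$ by $1$ and $E_{I,J}$ by a maximum over nodes turns it into a bound on equilibria that can be evaluated before the abstraction is solved. We have not examined how the change of weights affects the clustering algorithms and experiments of \cite{KS16}.

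\end{document}
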